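# Sharp risk bounds for ridge regression up to the spectral edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsigler and Bartlett (2023) bounded the bias and variance of overparameterized ridge regression up to constant factors. Their matching bounds exclude a critical range of negative regularization, which is the only range where, in their setting, negative regularization can gain more than a constant factor. Their lower bounds also require independent coordinates, or exchangeable coordinates and a random signal. We remove all these restrictions. For sub-Gaussian data with arbitrary dependence we prove matching bounds for every fixed signal, under one condition that can be checked on the Gram matrix. When quadratic forms of the data concentrate, no spectral condition is needed and we obtain the exact constants. For every covariance and every regularization above the spectral edge, the relative error is $O_{\mathbb P}(N^{-1/2})$, where $N=(n-d_2)^3/(n-d_3)^2$ and $d_2,d_3$ are effective dimensions. Examples show that neither the requirement $N\to\infty$ nor the rate for the bias can be improved in general. As a consequence, we characterize when negative regularization is beneficial, for signal-to-noise ratios that are $o(n^{1/3})$.

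## 1 Introduction

### 1.1 Motivation and our contribution

In overparameterized linear regression, the many directions of small variance act together as a ridge penalty. This explains why interpolation can be harmless (Bartlett et al., 2020). The implicit penalty can also be too strong, and then the best explicit penalty is negative (Kobak et al., 2020).

Tsigler and Bartlett (2023), cited below as [TB], made this picture quantitative for a general covariance. They point out three gaps in their results.

1. The lower bounds need assumptions that the upper bounds do not, so the upper bounds are not shown to be always tight.
2. There are no matching bounds when the explicit penalty cancels most of the implicit one.
3. Their sufficient conditions for a negative optimal penalty are not shown to be necessary.

Theorem 1 closes the first two gaps, under a hypothesis implied by those of the upper bound in [TB]. Theorem 3 treats independent coordinates and, more generally, concentrated quadratic forms. It removes the remaining spectral hypothesis, gives the exact constants, and reaches the scale on which the smallest eigenvalue of the Gram matrix fluctuates. Section 5 shows that the conditions in the third point are not necessary and gives an exact criterion.

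Section 2 fixes the setting and Section 3 recalls the theorem that we improve. Sections 4 and 5 contain the results, and Section 6 compares them with earlier work. The two theorems are proved in the appendices.

### 1.2 Related work

The relevant literature has three strands.

The first gives bounds up to constants. For non-negative regularization, the upper bounds of [TB] have been extended to weaker moment assumptions and to kernels (Lecué and Shang, 2022; Barzilai and Shamir, 2024; Gavrilopoulos et al., 2024).

The second computes the risk when the dimension is proportional to the sample size (Hastie et al., 2022). Wu and Xu (2020) and Patil et al. (2024) allow negative regularization in that regime.

The third proves exact formulas with no restriction on the dimension (Cheng and Montanari, 2024; Misiakiewicz and Saeed, 2024; Cheng, 2026). A closer comparison is given in Section 6.

## 2 Ridge regression setup

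### 2.1 Model and excess risk

Let $p>n$. The rows of $X\in\mathbb R^{n\times p}$ are i.i.d. copies of a centered vector $x$ with covariance $\Sigma=\operatorname{diag}(\lambda_1,\dots,\lambda_p)$, where $\lambda_1\ge\dots\ge\lambda_p>0$. Put $z=\Sigma^{-1/2}x$ and $Z=X\Sigma^{-1/2}$. We call the data *sub-Gaussian* if $\|\langle z,w\rangle\|_{\psi_2}\le\sigma_x\|w\|$ for all $w$.

The responses are $y=X\theta^*+\varepsilon$. The noise is independent of $X$ and has i.i.d. centered entries of variance $v_\varepsilon^2$. For $\lambda\in\mathbb R$ let $A=\lambda I_n+XX^\top$. Whenever $A$ is positive definite (PD), the ridge estimator is $\hat\theta=X^\top A^{-1}y$. Writing $\|w\|_K^2=w^\top Kw$, its excess risk is $\mathbb E_\varepsilon\|\hat\theta-\theta^*\|_\Sigma^2=B+v_\varepsilon^2V$, where
$$
B=\|P\theta^*\|_\Sigma^2,\qquad P=I_p-X^\top A^{-1}X,\qquad V=\|A^{-1}X\Sigma^{1/2}\|_F^2 .
$$

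### 2.2 Additional notation

We write $\mu_i(K)$ for the $i$-th largest eigenvalue of $K$. The subscripts $0{:}k$ and $k{:}\infty$ select the first $k$ coordinates and the remaining ones, and $A_k=\lambda I_n+X_{k:\infty}X_{k:\infty}^\top$. For $\nu>0$ define
$$
d_j(\nu)=\sum_i\Big(\frac{\lambda_i}{\lambda_i+\nu}\Big)^j,\qquad
\tilde B(\nu)=\sum_i\frac{\nu^2\lambda_i(\theta_i^*)^2}{(\lambda_i+\nu)^2},\qquad
\tilde V(\nu)=\frac{d_2(\nu)}n .
$$
We call $\nu$ the effective regularization. No constant in this paper depends on $p$.

## 3 The starting point

The main results of [TB] use two assumptions.

- *CondNum*$(k,\delta,L)$: with probability at least $1-\delta$, the matrix $A_k$ is PD and $\mu_1(A_k)\le L\mu_n(A_k)$.
- *NoncritReg*$(k,\gamma)$: $\lambda>-\gamma\sum_{i>k}\lambda_i$, for a constant $\gamma<1$.

Suppose that the data is sub-Gaussian and both assumptions hold for some $k<n/c$. If necessary, lower $k$ to the first index $k^*$ at which $(\lambda+\sum_{i>k}\lambda_i)/(n\lambda_{k+1})$ exceeds a fixed constant. Theorems 1 and 10 of [TB] then give, with probability at least $1-\delta-ce^{-n/c}$,
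$$
B\le c\tilde B(\nu),\qquad V\le c\tilde V(\nu),\qquad \nu=\frac1n\Big(\lambda+\sum_{i>k}\lambda_i\Big).\tag{1}
$$
Their Theorem 2 reverses the bound on $V$ when the coordinates are independent. It reverses the bound on $B$ when the coordinates are exchangeable and $B$ is averaged over random signs of the entries of $\theta^*$.

The *critical regime* is the one in which *NoncritReg* fails. There $n\nu$ is a small difference of two large numbers.

## 4 Main results

### 4.1 Matching bounds under arbitrary dependence

Our first hypothesis is that the eigenvalues of $A$, apart from a small fraction at the top, are comparable. It involves neither $k$ nor the eigenvectors of $\Sigma$.

**Theorem 1.** *Suppose that the data is sub-Gaussian, and fix $L\ge1$. There is a constant $c$, depending only on $\sigma_x$ and $L$, such that for every $\lambda\in\mathbb R$ and every $\theta^*$ the following holds with probability at least $1-ce^{-n/c}$. If $A$ is PD and*
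$$
\mu_{\lceil n/c\rceil}(A)\le L\mu_n(A),\tag{2}
$$
*then, with $\nu=\mu_n(A)/n$,*
$$
c^{-1}\tilde B(\nu)\le B\le c\tilde B(\nu),\qquad c^{-1}\tilde V(\nu)\le V\le c\tilde V(\nu).\tag{3}
$$

**Proof sketch.** The off-diagonal blocks of $A$ do not depend on $\lambda$. From them we deduce that $n\lambda_{k+1}^2+\sum_{i>k}\lambda_i^2\lesssim n\nu^2$ for a suitable $k$. This replaces *NoncritReg*. We prove the lower bound on $B$ by perturbation for a small fraction of the sample. We then show that each further small block of observations reduces $B$ by at most a factor of four. The full proof is in Appendix A. ∎

**Corollary 2.** *For sub-Gaussian data there is $c=c(\sigma_x,L)$ with the following property. If CondNum$(k,\delta,L)$ holds for some $k<n/c$, then for every $\theta^*$, with probability at least $1-\delta-ce^{-n/c}$, the bounds (3) hold with*
$$
\nu=\frac1n\big(\lambda+\operatorname{median}\|x_{k:\infty}\|^2\big)>0 .
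$$

**Proof.** The matrix $A-A_k$ is positive semidefinite of rank at most $k$. Hence $\mu_n(A_k)\le\mu_n(A)\le\mu_{k+1}(A)\le\mu_1(A_k)$, which gives (2). The diagonal entries of $A_k$ also lie in $[\mu_n(A_k),\mu_1(A_k)]$. They are i.i.d. copies of $\lambda+\|x_{k:\infty}\|^2$, so except with probability $2^{1-n}$ this interval contains $n\nu$. Finally, changing $\nu$ by a factor of at most $L$ changes $\tilde B$ and $\tilde V$ by a factor of at most $L^2$. ∎

Under the hypotheses of (1), all eigenvalues of $A_k$ are of order $\lambda+\sum_{i>k}\lambda_i$ ([TB], Theorem 1 and Lemma 25). Thus **the upper bounds (1) are tight for every distribution and every signal to which they apply.**

### 4.2 Exact constants up to the edge

We now replace sub-Gaussianity by the following assumption.

- *QuadConc*$(\kappa)$: $\|z^\top Kz-\operatorname{tr}K\|_{L^8}\le\kappa\|K\|_F$ for every matrix $K$.

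It holds for independent coordinates with bounded sixteenth moments (Bai and Silverstein, 2010, Lemma B.26), and under convex concentration (Adamczak, 2015).

Let $\nu_e$ solve $d_2(\nu_e)=n$, and put
$$
\lambda(\nu)=\nu\,(n-d_1(\nu)),\qquad \lambda_e=\lambda(\nu_e)<0 .
$$
Since $\lambda'(\nu)=n-d_2(\nu)$, every $\lambda>\lambda_e$ equals $\lambda(\nu)$ for exactly one $\nu>\nu_e$. We call $\lambda_e$ the spectral edge, because $-\lambda_e$ is the Marchenko–Pastur prediction for $\mu_n(XX^\top)$.

**Theorem 3.** *Assume QuadConc$(\kappa)$. There is a constant $c$, depending only on $\kappa$, such that the following holds for all $\Sigma$, $\theta^*$ and $\nu>\nu_e$. Let $\lambda=\lambda(\nu)$, $d_j=d_j(\nu)$ and*
$$
N=\frac{(n-d_2)^3}{(n-d_3)^2}.
$$
*For every $\epsilon\in(0,1)$, with probability at least $1-c/(\epsilon\sqrt N)$, the matrix $A$ is PD and*
$$
\Big|B-\frac{n\tilde B(\nu)}{n-d_2}\Big|\le\epsilon\,\frac{n\tilde B(\nu)}{n-d_2},\qquad
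\Big|V-\frac{d_2}{n-d_2}\Big|\le\epsilon\,\frac{d_2}{n-d_2}.
$$

**Proof sketch.** We pass from the population resolvent to the empirical one by revealing one observation at a time. For negative $\lambda$ the intermediate resolvent $G$ is indefinite and has no a priori norm bound. We control it through $U=mG-G^2$, where $m$ is the predicted value of $\operatorname{tr}G^2$. Four traces built from $G$ and $U$ satisfy a closed system of approximate recursions. This system keeps $G$ bounded and the Gram matrix PD. The full proof is in Appendix B. ∎

We always have $N\ge(n-d_2)^3/n^2$. So $N\to\infty$ whenever the predicted variance is $o(n^{1/3})$, whatever the spectrum and the sign of $\lambda$. For $\lambda\ge0$, the inequalities $d_1\le n$ and $2d_2\le d_1+d_3$ give $N\ge(n-d_2)/4$.

Two examples with Gaussian data and $\Sigma=I_p$ show in what sense the theorem is sharp.

**The range.** Take $p=4n$, so that $\nu_e=1$ and $\lambda_e=-n$. A fixed value of $N$ corresponds to $\lambda+n\asymp N^{2/3}n^{1/3}$. The variable $n^{-1/3}(\mu_n(XX^\top)-n)$ converges to a rescaled Tracy–Widom law, which has full support (Feldheim and Sodin, 2010). So for every fixed $N$, the probability that $A$ is not PD stays bounded away from zero.

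**The rate for the bias.** Take $n<p\le2n$ and $\lambda=0$, so that $N\asymp p-n$. Then $B/\|\theta^*\|^2$ has the $\mathrm{Beta}(\frac{p-n}2,\frac n2)$ law, whose relative fluctuations are of order $(p-n)^{-1/2}$.

## 5 Negative regularization

Let $\mathcal R(\lambda)$ be a median of $B+v_\varepsilon^2V$, where the risk is taken to be $+\infty$ if $A$ is not PD. Let $\nu_0$ solve $d_1(\nu_0)=n$, so that $\lambda(\nu)\ge0$ exactly when $\nu\ge\nu_0$. Define
$$
\bar{\mathcal R}(\nu)=\frac{n\tilde B(\nu)+v_\varepsilon^2d_2(\nu)}{n-d_2(\nu)},\qquad
\mathcal R_*=\inf_{\nu>\nu_e}\bar{\mathcal R}(\nu),\qquad
\mathcal R_+=\inf_{\nu\ge\nu_0}\bar{\mathcal R}(\nu).
$$

**Corollary 4.** *Consider any sequence of problems with $n\to\infty$ that satisfies QuadConc$(\kappa)$ for a fixed $\kappa$, and suppose that $0<\|\theta^*\|_\Sigma^2=o(v_\varepsilon^2n^{1/3})$. Then*
$$
\inf_{\lambda\in\mathbb R}\mathcal R(\lambda)=(1+o(1))\mathcal R_*,\qquad
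\inf_{\lambda\ge0}\mathcal R(\lambda)=(1+o(1))\mathcal R_+ .
$$
*In particular, negative regularization beats all non-negative regularization by a factor bounded away from one if and only if $\liminf\mathcal R_+/\mathcal R_*>1$. The factor diverges if and only if $\mathcal R_+/\mathcal R_*\to\infty$.*

**Proof.** Choose $K_n\to\infty$ with $K_n=o(n^{1/3})$ and $\|\theta^*\|_\Sigma^2=o(v_\varepsilon^2n^{1/3}/K_n)$. Define $\nu_1$ by $n-d_2(\nu_1)=K_nn^{2/3}$. For $\nu\ge\nu_1$ we have $N\ge K_n^3$, so Theorem 3 gives $\mathcal R(\lambda(\nu))=(1+o(1))\bar{\mathcal R}(\nu)$ uniformly.

The variance $V=\operatorname{tr}(A^{-2}X\Sigma X^\top)$ decreases in $\lambda$ on the range where $A$ is PD. Hence $\mathcal R(\lambda)\ge(1-o(1))v_\varepsilon^2n^{1/3}/K_n$ for all $\lambda<\lambda(\nu_1)$. The same bound holds for $\bar{\mathcal R}$ on $(\nu_e,\nu_1)$. Since $\bar{\mathcal R}(\nu)\to\|\theta^*\|_\Sigma^2$ as $\nu\to\infty$, these values affect none of the infima. ∎

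**Example.** Take Gaussian data, $\theta^*=e_1$ and $v_\varepsilon=1$. Let $\Sigma$ have one eigenvalue $1$, then $n$ eigenvalues $n^{-1/2}$, then $n^4$ eigenvalues $n^{-2}$.

Here $\nu_0\sim n$, so $\mathcal R_+\to1$. In fact, with high probability the first coordinate of $X^\top A^{-1}X\theta^*$ is at most $\|Xe_1\|^2/\mu_n(XX^\top)=O(1/n)$ for all $\lambda\ge0$ at once. So $B\ge1-o(1)$ uniformly over $\lambda\ge0$.

On the other hand, $\bar{\mathcal R}(\nu)\sim\nu^2+2/(n\nu^2)$ for $\nu\asymp n^{-1/4}$, and other scales of $\nu$ give a larger order. Therefore
$$
\inf_{\lambda\in\mathbb R}\mathcal R(\lambda)\sim\sqrt{8/n}.
$$

In this example $k^*=0$ at $\lambda=0$. The conditions of small noise and small tail signal in Theorem 19 of [TB] both fail, so they are not necessary. The upper bound for negative regularization in their Lemma 18 is also far from tight here: it is at least of order $1$ for $k=0$, and at least of order $\sqrt n$ for $1\le k\le n$.

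## 6 Comparison to other works

Lower bounds for a fixed signal were proved for Gaussian data by Lecué and Shang (2022) at $\lambda=0$, and by Gavrilopoulos et al. (2024) for $\lambda\ge0$. Theorem 1 allows arbitrary dependence and critical negative $\lambda$, and it bounds the bias alone with exponentially high probability. It keeps the sub-Gaussian assumption, which those papers relax in their upper bounds. The separation of the first $k$ coordinates in its proof comes from Bartlett et al. (2020) and [TB].

The formulas in Theorem 3 are not new, for either sign of $\lambda$. Patil et al. (2024) use them above the limiting edge in proportional asymptotics. Cheng and Montanari (2024) and Misiakiewicz and Saeed (2024) prove dimension-free versions for non-negative regularization. Their error terms involve further spectral parameters, and can be smaller than ours when those are well behaved. Cheng (2026) treats general spectral filters by contour integration, including negative ridge. Local laws (Knowles and Yin, 2017) approach regular edges when the covariance is bounded.

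What Theorem 3 adds is an error bound that depends on $(\Sigma,\theta^*,\lambda)$ only through $N$. It needs no regularity of the spectrum and no margin from the edge beyond $N\to\infty$. We know of no earlier bound of this kind. The interpolation in its proof follows the martingale construction of Cheng and Montanari (2024), and is akin to the barrier method of Batson et al. (2012). The additional ingredient is the system of four traces.

Polynomial gains from negative regularization have been exhibited in particular models. Ranade and Sahai (2026) study a deterministic design with one spike. Zhao (2026) studies Gaussian models with comparable spikes that carry the whole signal, and proves lower bounds for negative ridge in them. Our example uses the same mechanism, while Corollary 4 covers every spectrum and signal direction.

## 7 Conclusions

The bias and variance of ridge regression are governed by one effective regularization, in the critical regime as well as outside it. Under arbitrary dependence and condition (2), it can be read off the smallest eigenvalue of $A$. Under concentration of quadratic forms it is explicit, and it determines the constants up to the spectral edge.

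Some questions remain. We showed that $N\to\infty$ is necessary in an example, and not for each spectrum. We do not claim that the rate for the variance is optimal. Corollary 4 excludes nearly noiseless problems, because we have no lower bound on the bias when $N$ is bounded or $\lambda\le\lambda_e$.

## Appendix A. Proof of Theorem 1

We abbreviate the subscripts $0{:}k$ and $k{:}\infty$ to $h$ and $t$, and put $\Lambda_k=\sum_{i>k}\lambda_i^2$. A subscript $S$ means that only the rows in $S$ are used. Norms of subvectors use the corresponding block of $\Sigma$.

### A.1 Concentration inequalities

**Lemma 5.** *There is $c_1=c_1(\sigma_x)$ such that, for a fixed $k$ and a fixed set $S$ of $n'$ rows, each of (a)–(c) holds with probability at least $1-c_1e^{-n'/c_1}$.*

*(a) For a fixed matrix $Q$ with at most $n'/c_1$ orthonormal columns, the singular values of $Z_SQ$ lie in $[\sqrt{n'}/2,\,2\sqrt{n'}]$.*

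*(b) $n'\Lambda_k/2\le\|X_{S,t}\Sigma_t^{1/2}\|_F^2\le2n'\Lambda_k$.*

*(c) $\|X_{S,t}\Sigma_t^{1/2}\|^2\le c_1(n'\lambda_{k+1}^2+\Lambda_k)$, and the off-diagonal part of $X_{S,t}X_{S,t}^\top$ has squared operator norm at most $c_1n'(n'\lambda_{k+1}^2+\Lambda_k)$.*

*In addition, (d) $\mathbb P\{\|z_{0:k}\|^2>c_1(k+a)\}\le2e^{-a/c_1}$ for all $a>0$.*

Part (a) follows from Theorem 5.39 of Vershynin (2012). The other parts are Lemmas 20, 21, 23 and 24 of [TB], applied to $z$, $x$ and $\Sigma^{1/2}x$.

We choose a small $\eta$, then a smaller $\eta'$, and then a large $c$, all depending only on $\sigma_x$ and $L$. We may assume $n\ge c$. Put $s=\lceil n/c\rceil$. Fix sets $S_1\subset\dots\subset S_J=\{1,\dots,n\}$ with $|S_1|=\lceil\eta n\rceil$, increments of size at most $\eta'n$, and $J\le2/\eta'+1$.

We will apply Lemma 5 for all $k\le s$, to a bounded number of fixed sets of at least $\eta'n$ rows, and to sets that differ from these in at most $s$ rows. Up to a constant factor, there are $\exp(O(n\log c/c))$ such applications. For large $c$ they all succeed with probability at least $1-ce^{-n/c}$. So $k$ and the deleted rows may depend on the data. By (d), we may also assume that every row of $Z_{0:s}$ has squared norm at most $\eta^2n$.

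Assume from now on that $A$ is PD and that (2) holds. Write $\tau=\mu_n(A)=n\nu$. In Sections A.2–A.4 the implied constants do not depend on $\eta$, $\eta'$ or $c$.

### A.2 Consequences for the spectrum of $\Sigma$

Split the rows into halves $S$ and $T$. By (2), $A$ is the sum of a matrix of norm at most $L\tau$ and a matrix of rank less than $s$. So the $s$-th singular value of its block $X_TX_S^\top=Z_T\Sigma^{1/2}X_S^\top$ is at most $L\tau$.

Condition on $X_S$, and apply (a) to $T$ and the top $s$ left singular vectors of $\Sigma^{1/2}X_S^\top$. This gives
$$
\mu_s(Z_S\Sigma^2Z_S^\top)\lesssim n\nu^2 .
$$
By (a) the left side is $\gtrsim n\lambda_s^2$, so $\lambda_s\lesssim\nu$.

Let $K\preceq Z_S\Sigma^2Z_S^\top$ be the same matrix formed from the coordinates $i>s$. By (b) and (c),
$$
n\Lambda_s/6\le\operatorname{tr}K\le s\mu_1(K)+n\mu_s(K)\le c_1s(n\lambda_s^2+\Lambda_s)+O(n^2\nu^2).
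$$
For large $c$ this yields $\Lambda_s\lesssim n\nu^2$.

Let $k$ be the number of indices $i\le s$ with $\lambda_i\ge\nu$. Then, using (c) for the last bound,
$$
\lambda_i\ge\nu\ \ (i\le k),\qquad\lambda_{k+1}\lesssim\nu,\qquad\Lambda_k\lesssim n\nu^2,\qquad\|X_t\Sigma_t^{1/2}\|\lesssim\sqrt n\,\nu .\tag{4}
$$
Comparing the sums term by term gives
$$
\tilde B(\nu)\asymp\nu^2\|\theta_h^*\|_{\Sigma^{-1}}^2+\|\theta_t^*\|_\Sigma^2,\qquad
\tilde V(\nu)\asymp\frac kn+\frac{\Lambda_k}{n\nu^2}.\tag{5}
$$

### A.3 The matrix $A_k$

Write $A_k=D+\mathring A$, with $D$ its diagonal part. By (c) and (4), $\|\mathring A\|\lesssim\tau$. Since $A_k\preceq A$, Weyl's inequality gives $\mu_s(D)\le C_0\tau$ for a constant $C_0$. So the set $\Gamma=\{i:D_{ii}\le C_0\tau\}$ misses fewer than $s$ rows.

We claim that $D_{ii}\ge\tau/2$ for every $i$. By (c) and (4), the restriction of $\mathring A$ to $S_1\cup\{i\}$ has norm $O(\sqrt\eta\,\tau)$, which is at most $\tau/4$ for small $\eta$. By (a) there is a vector $b$ supported on $(S_1\cap\Gamma)\setminus\{i\}$ with $Z_h^\top b=Z_h^\top e_i$ and $\|b\|^2\lesssim\eta^2n/(\eta n)=\eta$. The vector $w=e_i-b$ satisfies $X_h^\top w=0$ and $\|w\|\ge1$. Hence
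$$
\tau\|w\|^2\le w^\top Aw=w^\top A_kw\le D_{ii}+C_0\tau\|b\|^2+\tau\|w\|^2/4 .
$$
This proves the claim for small $\eta$. It follows that
$$
(A_k)_{S_1}\succeq\frac\tau4I,\qquad\|A_kb\|\lesssim\tau\|b\|\quad\text{for all }b\text{ supported on }\Gamma .\tag{6}
$$

### A.4 Lower bound on the bias for the first block

In this subsection only the rows in $S_1$ are used. Let $\alpha=A^{-1}X\theta^*$ and $\zeta=P\theta^*=\theta^*-X^\top\alpha$. Then $A_k\alpha=X_h\zeta_h+X_t\theta_t^*$. By (6) and (a),
$$
\sqrt n\,\nu\|\alpha\|\lesssim\sqrt\eta\,(\|\zeta\|_\Sigma+\|\theta_t^*\|_\Sigma).
$$
Since $\theta^*=\zeta+X^\top\alpha$, the bounds (4) and (a) give
$$
\|\theta_t^*\|_\Sigma+\nu\|\theta_h^*\|_{\Sigma^{-1}}\lesssim\|\zeta\|_\Sigma+\sqrt n\,\nu\|\alpha\| .
$$
For small $\eta$, the multiple of $\|\theta_t^*\|_\Sigma$ arising on the right is absorbed on the left. By (5),
$$
\|P_{S_1}\theta^*\|_\Sigma^2\gtrsim\tilde B(\nu).\tag{7}
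$$
We now fix $\eta$. Later constants may depend on it.

### A.5 Upper bounds

Use the rows of any one of the sets $S_j$, and put $E=A^{-1}X\Sigma^{1/2}$. We still have $\|A^{-1}\|\le1/\tau$.

By (a), for every $w\in\mathbb R^k$ there is a vector $b$ supported on $S_1\cap\Gamma$ such that
$$
X_h^\top b=w,\qquad\|b\|\lesssim\|w\|_{\Sigma^{-1}}/\sqrt n,\qquad A^{-1}X_hw=b-A^{-1}A_kb .\tag{8}
$$
The last identity follows from the first. By (6), the first $k$ columns of $E$ therefore form a matrix of operator norm $O(n^{-1/2})$. By (4), so do the remaining columns. Together with (b), this gives
$$
\|E\|\lesssim n^{-1/2},\qquad\|E\|_F^2\lesssim k/n+n\Lambda_k/\tau^2 .
$$
For $j=J$, the second bound and (5) give $V\lesssim\tilde V(\nu)$.

For any $\theta\in\mathbb R^p$, take $b$ from (8) with $w=\theta_h$. Then
$$
P\theta=(0,\ \theta_t-X_t^\top b)+X^\top A^{-1}(A_kb-X_t\theta_t).
$$
Using (4), (6) and the bound on $\|E\|$, we obtain
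$$
\|P\theta\|_\Sigma\lesssim\nu\|\theta_h\|_{\Sigma^{-1}}+\|\theta_t\|_\Sigma+\|X_t\theta_t\|/\sqrt n .
$$
With $\theta=\theta^*$ and (a), this gives $B\lesssim\tilde B(\nu)$. With $\theta=\Sigma\zeta$ and (4), it gives
$$
\|P_{S_j}\Sigma\zeta\|_\Sigma\lesssim\nu\|\zeta\|_\Sigma\qquad\text{for all }\zeta\in\mathbb R^p\text{ and }j\le J.\tag{9}
$$

### A.6 Lower bound on the variance

Use all the rows, and let $z_i$ be the $i$-th column of $Z$. For $i\le k$ take $b$ from (8) with $w=e_i$. Then $b^\top Ab=1+b^\top A_kb\lesssim1+\nu/\lambda_i\lesssim1$. By Cauchy–Schwarz,
$$
\lambda_iz_i^\top A^{-1}z_i\ge\frac{(\sqrt{\lambda_i}\,z_i^\top b)^2}{b^\top Ab}\gtrsim1 .
$$
The $i$-th column of $E$ is $\lambda_iA^{-1}z_i$, so its norm is $\gtrsim1/\|z_i\|\gtrsim n^{-1/2}$. Thus $V\gtrsim k/n$.

Next let $\Pi$ be the orthogonal projection onto the vectors $b$ supported on $\Gamma$ with $X_h^\top b=0$. For any $w\in\mathbb R^n$ we have $A\Pi w=A_k\Pi w$. So by (6),
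$$
\|\Pi w\|^2=\langle A^{-1}w,A_k\Pi w\rangle\lesssim\tau\|A^{-1}w\|\,\|\Pi w\| .
$$
The range of $\Pi$ has codimension at most $k$ in $\mathbb R^\Gamma$. Hence, by (b) and (4),
$$
\tau^2V\gtrsim\|\Pi X_t\Sigma_t^{1/2}\|_F^2\ge\|X_{\Gamma,t}\Sigma_t^{1/2}\|_F^2-k\|X_t\Sigma_t^{1/2}\|^2\ge n\Lambda_k/4-O(kn\nu^2).
$$
Combining this with $V\gtrsim k/n$ and (5) gives $V\gtrsim\tilde V(\nu)$.

### A.7 Lower bound on the bias

Let $S=S_j$, $T=S_{j+1}\setminus S_j$ and $\zeta_j=P_S\theta^*$. Block inversion gives
$$
\zeta_{j+1}=\zeta_j-P_SX_T^\top K^{-1}X_T\zeta_j,\qquad K=\lambda I+X_TP_SX_T^\top .
$$
The matrix $K^{-1}$ is a principal submatrix of $A_{S\cup T}^{-1}$, so $\|K^{-1}\|\le1/\tau$.

The vectors $\zeta_j$ and $P_S\Sigma\zeta_j$ are independent of $X_T$; define them as zero if $A_S$ is singular. Apply (a) to each of them conditionally on $X_S$, after padding $T$ with independent rows to size $\lceil\eta'n\rceil$. With (9), we get
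$$
\zeta_j^\top\Sigma\zeta_{j+1}\ge\|\zeta_j\|_\Sigma^2-\tau^{-1}\|X_TP_S\Sigma\zeta_j\|\,\|X_T\zeta_j\|\ge(1-O(\eta'))\|\zeta_j\|_\Sigma^2 .
$$
For small $\eta'$, Cauchy–Schwarz gives $\|\zeta_{j+1}\|_\Sigma\ge\|\zeta_j\|_\Sigma/2$. By (7), $B\gtrsim4^{-J}\tilde B(\nu)$. This completes the proof of Theorem 1. ∎

## Appendix B. Proof of Theorem 3

The notation of Appendix A is not used here. Implied constants depend only on $\kappa$. We may assume that $\theta^*\ne0$ when treating $B$, and that $N$ exceeds a large constant.

### B.1 Deterministic scales

Put $\Delta=n-d_2$ and $M=n-d_3$, so that $N=\Delta^3/M^2\le\Delta\le M$. For $0\le j\le n$ define
$$
R_j=n-\frac{jd_2}n,\qquad r_j=\frac1{R_j},\qquad m_j=\frac{d_2}{nR_j},\qquad\ell_j^4=\frac{M(R_j+M)}{R_j^5},\qquad\psi_j=\frac M{R_j^3}.
$$
We drop the index $j$ when it is clear, and mark time $j+1$ by a superscript $+$. Then $R_n=\Delta$, $R^+=(1-m)R$ and $m^+=m/(1-m)$.

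Note that $R^4\ell^4\ge1$ and $R^2\ell^4\le2N^{-1}(\Delta/R)^2$. We will use the following relations repeatedly:
$$
m\le r\le\ell\le\sqrt r,\qquad\ell^3/2\le\psi\le\sqrt r\,\ell^2 .\tag{10}
$$
The lower bound on $\psi$ follows from the others, since $\ell^4/\psi=r+R\psi\le2\ell$.

For $a>0$,
$$
\sum_{i<j}R_i^{-1-a}\le2\max(1,1/a)\,R_j^{-a}.\tag{11}
$$
Indeed, if $d_2\ge n/2$ one compares the sum with an integral, and otherwise $R_j\ge n/2$. In particular,
$$
\sum_{j<n}\sqrt{r_j}\,\ell_j\lesssim N^{-1/4},\qquad\sum_{j<n}(\ell_j^2+r_j^{3/2})\lesssim N^{-1/2}.\tag{12}
$$

### B.2 The interpolation

Let $\bar\lambda=\lambda/(n\nu)=1-d_1/n$, and let $Z_j$ consist of the first $j$ rows of $Z$. Define
$$
S_j=(n\nu\Sigma^{-1}+(n-j)I)^{-1},\qquad\mathcal A_j=\bar\lambda I_j+Z_jS_jZ_j^\top,
$$
$$
E_j=S_jZ_j^\top\mathcal A_j^{-1},\qquad G_j=S_j-E_jZ_jS_j .
$$
Then $G_0=n^{-1}\Sigma(\Sigma+\nu I)^{-1}$ and $\mathcal A_n=A/(n\nu)$. With $w=n\nu\Sigma^{-1/2}\theta^*$,
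$$
\|G_0w\|^2=\tilde B(\nu),\qquad\|G_nw\|^2=B,\qquad\|E_n\|_F^2=V.\tag{13}
$$

Suppose that $\mathcal A_j$ is PD and $\|G\|\le1/2$. Let $z$ be the next row of $Z$, and put
$$
H=G(I-G)^{-1},\qquad h=Hz,\qquad D=\bar\lambda+z^\top Hz,\qquad\omega=1/\max(D,1/2).
$$
If $D\ge1/2$, then $\mathcal A_{j+1}$ is PD and
$$
G^+=H-\omega hh^\top=(I-\omega hz^\top)(I+H)G,\qquad E^+=\big[(I-\omega hz^\top)(I+H)E,\ \ \omega h\big].\tag{14}
$$

To see this for $\bar\lambda\ne0$, use Woodbury's formula in the form $G_j^{-1}=S_j^{-1}+Z_j^\top Z_j/\bar\lambda$ and $E_j=G_jZ_j^\top/\bar\lambda$. Replacing $S_j$ by $S_{j+1}$ subtracts $I$ from $G^{-1}$, so it turns $G$ into $H$. It also increases $\mathcal A_j$, which therefore stays PD. The new row then has Schur complement $D$, and the Sherman–Morrison formula gives (14). The identities extend to $\bar\lambda=0$ by continuity.

### B.3 Four traces

Let $U=mG-G^2$, and define
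$$
\varphi_1=\bar\lambda+\operatorname{tr}G-1,\quad\varphi_2=m\bar\lambda+\operatorname{tr}U,\quad\varphi_3=\operatorname{tr}(UG),\quad\varphi_4=\operatorname{tr}U^2,
$$
$$
(T_1,T_2,T_3,T_4)=(\ell,\ \ell^2,\ \psi,\ \ell^4).
$$
Call time $j$ *good* if $\mathcal A_j$ is PD and
$$
|\varphi_1|\le T_1,\qquad|\varphi_2|\le T_2,\qquad|\varphi_3|\le2T_3,\qquad\varphi_4\le17T_4 .
$$

At a good time, $\operatorname{tr}G^2=m(1+\varphi_1)-\varphi_2\lesssim r$. Every eigenvalue $g$ of $G$ satisfies $|g(m-g)|\le\sqrt{\varphi_4}$, so $\|G\|\lesssim\ell$. In particular $\|G\|\le1/2$.

Put $U'=m^+H-H^2$. Checking on eigenvalues gives
$$
U'=(1+m^+)(I+H)^2U,\qquad HG=m^+G-U'+U'G.\tag{15}
$$
Thus, at a good time,
$$
\|H\|\lesssim\ell,\qquad\|H\|_F\lesssim\sqrt r,\qquad\|U'\|_F\lesssim\ell^2.\tag{16}
$$

Introduce the shifted traces and three functions of $z$:
$$
\varphi_2'=m^+\bar\lambda+\operatorname{tr}U',\qquad\varphi_3'=\operatorname{tr}(U'H),\qquad\varphi_4'=\operatorname{tr}U'^2,
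$$
$$
u=U'z,\qquad\beta=u^\top h,\qquad\chi=m^+D-\|h\|^2=m^+\bar\lambda+z^\top U'z .
$$
Since $Hh=m^+h-u$, on the event $D\ge1/2$ we have
$$
G^+h=-u+\omega\chi h,\qquad U^+=U'-\omega(uh^\top+hu^\top)+\omega^2\chi hh^\top .
$$
Put $K_2=U'H$, $K_3=U'H^2$ and $K_4=U'^2H$. Taking traces gives the exact updates
$$
\begin{aligned}
\varphi_1^+&=\varphi_1+\operatorname{tr}(HG)-m^++\omega\chi,\\
\varphi_2^+&=\varphi_2'-2\omega z^\top K_2z+\omega^2\|h\|^2\chi,\\
\varphi_3^+&=\varphi_3'-3\omega z^\top K_3z+2\omega^2\|h\|^2\beta-\omega^2\chi\beta+\omega^3\|h\|^2\chi^2,\\
\varphi_4^+&=\varphi_4'-4\omega z^\top K_4z+2\omega^2\|h\|^2\|u\|^2+2\omega^2\beta^2\\
&\qquad+2\omega^2\chi z^\top K_3z-4\omega^3\|h\|^2\chi\beta+\omega^4\|h\|^4\chi^2 .
\end{aligned}\tag{17}
$$
On the event $D<1/2$ we take (17) as the definition of $\varphi_k^+$, and we stop the process.

In one-step estimates, expectations and $L^a$ norms are over $z$ only. Call a random variable $Y$ *negligible at scale $T$* if
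$$
|\mathbb EY|\lesssim\sqrt r\,\ell\,T\qquad\text{and}\qquad\|Y\|_{L^2}\lesssim\ell\,T .
$$

**Lemma 6.** *At a good time, $\mathbb P(D<1/2)\lesssim r^2$, and for $k=1,\dots,4$ the variable*
$$
\varphi_k^+-(1+km)\varphi_k-2\varphi_3^2\,\mathbf 1\{k=4\}
$$
*is negligible at scale $T_k$.*

**Proof.** *The denominator.* Write $\xi(K)=z^\top Kz-\operatorname{tr}K$. We have $D-1=\varphi_1+\operatorname{tr}(HG)+\xi(H)$. This has mean $O(\ell)$ and $L^8$ norm $O(\sqrt r)$, which proves the first claim.

Also $\omega\le2$, $|\omega-1|\lesssim|D-1|$ and $|\omega-1+(D-1)|\lesssim(D-1)^2$. So $\mathbb E\omega=1+O(\ell)$ and $\|\omega-1\|_{L^8}\lesssim\sqrt r$. Consequently, for a number $a$ and a matrix $K$, the variable $Y=\omega(a+\xi(K))-a$ satisfies
$$
|\mathbb EY|\lesssim\ell|a|+\sqrt r\,\|K\|_F,\qquad\|Y\|_{L^4}\lesssim\sqrt r\,|a|+\|K\|_F.\tag{18}
$$

*The shift.* We have $I-(I+H)^{-k}=kH+H^2\Theta_k$, where $\Theta_k$ is a function of $H$ of bounded norm. By (15) and (16),
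$$
\begin{aligned}
\varphi_2'&=(1+m^+)\varphi_2+2\operatorname{tr}K_2+O(\sqrt r\,\ell^3),\\
\varphi_3'&=(1+m^+)\varphi_3+3\operatorname{tr}K_3+O(\sqrt r\,\ell^4),\\
\varphi_4'&=(1+m^+)^2\varphi_4+4\operatorname{tr}K_4+O(\ell^6).
\end{aligned}\tag{19}
$$
Since $\ell^k\lesssim T_k$, the remainders are negligible. So is the cost of replacing $1+m^+$ by $1+m$, or $(1+m^+)^2$ by $1+2m$. For $k=2,3,4$, the bounds (10), (16) and (19) give
$$
\|K_k\|_F\lesssim\ell^{k+1},\qquad|\operatorname{tr}K_k|\lesssim\sqrt r\,\ell^k,\qquad|\varphi_k'-\varphi_k|\lesssim\sqrt r\,\ell^k.\tag{20}
$$

*The case $k=1$.* By (15),
$$
\varphi_1^+=(1+m^+)\varphi_1+(\omega\chi-\varphi_2')+\operatorname{tr}(U'G).
$$
The last term is $O(\sqrt r\,\ell^2)$. Since $\chi=\varphi_2'+\xi(U')$ and $|\varphi_2'|\lesssim\ell^2$, the middle term is negligible by (18).

*First-order terms for $k\ge2$.* Substituting (19) into (17) produces $k(\operatorname{tr}K_k-\omega z^\top K_kz)$. This is negligible by (18) and (20).

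*Second-order terms.* Let $Y_2=\chi$, $Y_3=\beta$ and $Y_4=\|u\|^2$. Then $\mathbb EY_k=\varphi_k'$ and $\|Y_k\|_{L^8}\lesssim T_k$. From $\|h\|^2=m^+D-\chi$ we get
$$
\big\|\omega^2\|h\|^2-m\big\|_{L^8}\lesssim r^{3/2}+\ell^2\lesssim\sqrt r\,\ell.\tag{21}
$$
Therefore each of the three terms on the right of
$$
\omega^2\|h\|^2Y_k-m\varphi_k=(\omega^2\|h\|^2-m)Y_k+m(Y_k-\varphi_k')+m(\varphi_k'-\varphi_k)
$$
is negligible. Together with (19), this gives the coefficient $1+km$.

*Remaining terms.* In $\varphi_3^+$, Hölder's inequality bounds their $L^2$ norms by $O(\ell^2\psi+r\ell^4)=O(\sqrt r\,\ell\,T_3)$.

For $\varphi_4^+$, the bounds (18) and (20) give $\|\omega\beta-\varphi_3\|_{L^4}\lesssim\ell^3$, so $\|\omega^2\beta^2-\varphi_3^2\|_{L^2}\lesssim\psi\ell^3$. The last three terms of $\varphi_4^+$ have $L^2$ norms $O(\sqrt r\,\ell^5)$, $O(r\ell^2\psi)$ and $O(r^2\ell^4)$. By (10), all four bounds are $O(\sqrt r\,\ell\,T_4)$. ∎

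Let $\tau$ be the first time that is not good or is reached by a step with $D<1/2$. Put $\tau=\infty$ if there is no such time.

**Lemma 7.** $\mathbb P(\tau\le n)\lesssim N^{-1/2}$.

**Proof.** Let $t_i=\lambda_i/(\lambda_i+\nu)$. At time zero, $\varphi_1=\varphi_2=0$ and
$$
n^3\varphi_3=M-\Delta(1+d_2/n)\in[-M,M],\qquad n^4\varphi_4=\sum_it_i^2(t_i-d_2/n)^2\le d_2-d_3+\Delta^2/n\le M .
$$
So time zero is good.

Since $(1-m)^k(1+km)=1+O(r^2)$, Lemma 6 gives, for $j\le\min(\tau,n)$,
$$
R_j^k\varphi_{k,j}=n^k\varphi_{k,0}+\mathbf 1\{k=4\}\sum_{i<j}2R_{i+1}^4\varphi_{3,i}^2+\sum_{i<j}R_i^kY_{k,i}.\tag{22}
$$
Here $Y_{k,i}$ is negligible at scale $T_{k,i}$ given the past, and we set it to zero for $i\ge\tau$.

The thresholds $R_j^kT_{k,j}$ are non-decreasing in $j$, because $R^4\ell^4=M+M^2/R$ and $R^3\psi=M$. By (12), the conditional means in the last sum of (22) add up to at most half the threshold when $N$ is large.

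For the martingale part we use the Hájek–Rényi–Chow inequality. It states that martingale differences $\delta_j$ and a positive non-decreasing sequence $a_j$ satisfy
$$
\mathbb P\Big(\exists j:\Big|\sum_{i\le j}\delta_i\Big|\ge a_j\Big)\le\sum_j\mathbb E\delta_j^2/a_j^2 .
$$
So the martingale part stays below half the threshold, except with probability $O(\sum_j\ell_j^2)=O(N^{-1/2})$. A step with $D<1/2$ occurs with probability $O(\sum_jr_j^2)=O(1/N)$.

Outside these events, (22) gives the required bounds on $\varphi_1,\varphi_2,\varphi_3$ at every $j\le\min(\tau,n)$. By (11) it also gives
$$
R_j^4\varphi_{4,j}\le M+16M^2/R_j+R_j^4\ell_j^4\le17R_j^4\ell_j^4 .
$$
All these times are therefore good, and $\tau>n$. ∎

### B.4 Bias and variance

We follow three matrix processes $F_j$, each with a flag $\iota$ and a scale $\bar f$:
$$
(F,\iota,\bar f)=(G,\ 0,\ d_2/n),\qquad(Gw,\ 0,\ n\tilde B(\nu)),\qquad(E,\ 1,\ d_2).
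$$
Put $f=\|F\|_F^2$, $q=\|GF\|_F^2$ and $a=\operatorname{tr}G^2$. Also put $F'=(I+H)F$ and $\Phi=F'F'^\top$. By (14), on the event $D\ge1/2$,
$$
f^+=\operatorname{tr}\Phi-2\omega z^\top\Phi Hz+\omega^2\|h\|^2(z^\top\Phi z+\iota),
$$
$$
q^+=\big\|HF'-\omega hz^\top HF'+\omega\tilde uz^\top F'\big\|_F^2+\iota\,\omega^2\big\|Hh-\omega\|h\|^2h\big\|^2,\qquad\tilde u=u-\omega\chi h .
$$
As before, these formulas serve as definitions when $D<1/2$.

**Lemma 8.** *At a good time, the variable $Y=f^+-(1+m)f-\iota a$ satisfies*
$$
|\mathbb EY|\lesssim\sqrt{rfq}+(r^{3/2}+\ell^2)f+\iota\sqrt r\,a,\qquad\|Y\|_{L^2}\lesssim\sqrt{fq}+rf+\iota a .\tag{23}
$$
*Moreover,*
$$
\mathbb Eq^+\le\big(1+3m+O(\sqrt r\,\ell)\big)q+O\big(\ell^2\sqrt{rfq}+\ell^4f+\iota(\operatorname{tr}G^4+a^3)\big).\tag{24}
$$

**Proof.** We have $q\lesssim\ell^2f$. Expanding as in (19),
$$
\operatorname{tr}\Phi=f+2\operatorname{tr}(\Phi H)+O(q),\qquad\operatorname{tr}(H\Phi H)=q+4\operatorname{tr}(\Phi H^3)+O(\ell^2q).
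$$
Both $|\operatorname{tr}(\Phi H)|$ and $\|\Phi H\|_F$ are $O(\sqrt{fq})$. Apply (18) to $\omega z^\top\Phi Hz$, and apply the first bound in (21) to $\omega^2\|h\|^2z^\top\Phi z$. Finally, $\|h\|^2$ has mean $(1+O(\ell))a$ and $L^8$ norm $O(a)$, so $\mathbb E\,\omega^2\|h\|^2=(1+O(\sqrt r))a$. This proves (23).

For (24), expand the first square in $q^+$. Besides $\operatorname{tr}(H\Phi H)$, it has three main terms. By (18) and (21), their means are
$$
\begin{aligned}
\mathbb E[-2\omega z^\top H^2\Phi Hz]&=-2\operatorname{tr}(\Phi H^3)+O(\sqrt r\,\ell q),\\
\mathbb E[2\omega z^\top U'H\Phi z]&=2m^+\operatorname{tr}(H\Phi H)-2\operatorname{tr}(\Phi H^3)+O(\ell^2\sqrt{rfq}),\\
\mathbb E[\omega^2\|h\|^2z^\top H\Phi Hz]&=mq+O(\sqrt r\,\ell q).
\end{aligned}
$$
The multiples of $\operatorname{tr}(\Phi H^3)$ cancel. The other terms are
$$
-2\omega^2\chi z^\top H^2\Phi z,\qquad-2\omega^2(h^\top\tilde u)\,z^\top H\Phi z,\qquad\omega^2\|\tilde u\|^2z^\top\Phi z .
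$$
The $L^4$ norms of $\|\tilde u\|$ and $\|h\|$ are $O(\ell^2)$ and $O(\sqrt r)$. So the means of these terms are $O(\ell^2\sqrt{rfq}+\ell^4f)$. The second square in $q^+$ has mean $O(\operatorname{tr}G^4+a^3)$. ∎

Let $\tau'$ be the minimum of $\tau$ and the first time at which $Rf>3\bar f$ for one of the three processes. Before $\tau'$ we have in particular $a\le3m$. Put $W_j=1+M/R_j$.

**Lemma 9.** *For each of the three processes, $Q_j:=R_j^3\,\mathbb E[q_j\mathbf 1\{j<\tau'\}]/\bar f\lesssim W_j^2$.*

**Proof.** Since $\|G_0\|\le1/n$, we have $Q_0\le1$. Use (24), Jensen's inequality and $(1-m)^3(1+3m)\le1$ to get
$$
Q_{j+1}\le\big(1+O(\sqrt r\,\ell)\big)Q_j+O\big(\sqrt R\,\ell^2\sqrt{Q_j}+R^2\ell^4+\iota\,s_j\big),
$$
where $s_j=R^3\,\mathbb E[(\operatorname{tr}G^4+m^3)\mathbf 1\{j<\tau'\}]/d_2$.

By (12), the product of the factors $1+O(\sqrt r\,\ell)$ is bounded. By (11),
$$
\sum_{i<j}\sqrt{R_i}\,\ell_i^2\lesssim\sqrt{M/R_j}+M/R_j\lesssim W_j,\qquad\sum_{i<j}R_i^2\ell_i^4\lesssim W_j^2 .
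$$
So $Q_j^*=\max_{i\le j}Q_i$ satisfies
$$
Q_j^*\lesssim W_j^2+W_j\sqrt{Q_j^*}+\iota\sum_{i<j}s_i .
$$
This proves the lemma when $\iota=0$. For $F=G$ we have $q=\operatorname{tr}G^4$, so that case gives $s_i\lesssim W_i^2/n$. Hence $\sum_{i<j}s_i\lesssim W_j^2$, and the case $\iota=1$ follows. ∎

**Proof of Theorem 3.** For each process consider
$$
L_j=R_jf_j-nf_0-\iota\sum_{i<j}R_ia_i,
$$
stopped at $\tau'$. Its increment is $R\,[(1-m)Y-m^2f-\iota ma]$, with $Y$ as in Lemma 8.

By (23), Lemma 9, (11) and (12), the expected sum of the absolute conditional means of the increments is at most a constant times
$$
\bar f\sum_{j<n}\big(W_jR_j^{-3/2}+\ell_j^2\big)\lesssim\bar f\big(\Delta^{-1/2}+M\Delta^{-3/2}+N^{-1/2}\big)\lesssim\bar f/\sqrt N .
$$
The expected sum of their conditional variances is at most a constant times
$$
\bar f^2\sum_{j<n}W_j^2R_j^{-2}\lesssim\bar f^2\big(\Delta^{-1}+M^2\Delta^{-3}\big)\lesssim\bar f^2/N .
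$$
Doob's inequality gives $\mathbb E\max_j|L_j|\lesssim\bar f/\sqrt N$. By Markov's inequality and Lemma 7, with probability at least $1-c/(\epsilon\sqrt N)$ we have $\tau>n$ and $\max_j|L_j|\le\epsilon\bar f/2$ for all three processes.

Work on this event, and let $j\le\min(\tau',n)$. The first two processes satisfy $|R_jf_j-\bar f|\le\epsilon\bar f/2$. In particular, $|R_ja_j-d_2/n|\le\epsilon d_2/(2n)$. The third process therefore satisfies $|R_jf_j-jd_2/n|\le\epsilon d_2$.

Thus $R_jf_j\le2\bar f$ in all three cases, which forces $\tau'>n$. At $j=n$ we have $R_n=n-d_2$, and $\mathcal A_n=A/(n\nu)$ is PD. The theorem now follows from (13). ∎
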